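\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\bv}{bv}

\title[Boundary values of quasibounded solutions]{Boundary values of quasibounded solutions to the complex Monge--Ampère equation}
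\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W20; Secondary 32U05, 32U15}

\begin{document}

\begin{abstract}
We determine when the Dirichlet problem for the complex Monge--Ampère operator on a B-regular domain $\Omega\subset\C^n$, $n\geq2$, has a pluri-quasibounded solution. An example shows that pointwise boundary limits cannot be prescribed in the generality stated by Nilsson, even for data that are smooth outside one point. We therefore take limits along the sequences on which a fixed negative plurisubharmonic function stays bounded. With this boundary condition, we prove Nilsson's conjecture that a minorant in the Błocki--Cegrell class $\cD(\Omega)$ suffices for existence and uniqueness. The measure may be compliant, or any finite measure vanishing on pluripolar sets. For the non-pluripolar operator no minorant has to be assumed, and we characterize all solvable data. We also find exactly when pointwise limits are attained, and prove a subsolution theorem for arbitrary measures and boundary data of arbitrary growth.
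\end{abstract}
\maketitle

\section{Introduction}
The Dirichlet problem for the complex Monge--Ampère operator is well understood for continuous boundary data \cite{bt82,kolodziej,sibony}. For unbounded data, a growth condition is needed to single out a solution, and quasiboundedness has emerged as a natural choice \cite{nilsson22,nilsson,nw}. In this paper we determine which data admit a quasibounded solution, and in what sense this solution attains its boundary values.

Throughout, $n\geq2$ and $\Omega\subset\C^n$ is a bounded B-regular domain, so every continuous function on $\bd\Omega$ extends to an element of $\psh(\Omega)\cap C(\bar\Omega)$. The constant $-\infty$ is not counted as plurisubharmonic, and $u^*(\zeta):=\limsup_{\Omega\ni z\to\zeta}u(z)$. Following \cite{nilsson}, a function $f$ on $\Omega$ is \textit{pluri-quasibounded} if there is a negative $\psi\in\psh(\Omega)$ such that, for every $\eps>0$ and some constant $M_\eps$,
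\[
\eps\psi-M_\eps\leq f\leq-\eps\psi+M_\eps .
\]
If only the first inequality is required, $f$ is \textit{quasibounded from below}. For functions on $\bd\Omega$, one replaces $\psi$ by $\psi^*$. A set $E\subset\bd\Omega$ is \textit{b-pluripolar} if $\psi^*=-\infty$ on $E$ for some negative $\psi\in\psh(\Omega)$. A measure is \textit{compliant} if the corresponding Dirichlet problem has a bounded solution for all continuous boundary data. Finally, we say that $\varphi:\bd\Omega\to[-\infty,\infty]$ is \textit{continuous outside} $E$ if its restriction to $\bd\Omega\setminus E$ is real-valued and continuous.

Nilsson's main theorem \cite[Theorem~3.7]{nilsson} (we refer to the arXiv version) concerns the problem
\begin{equation}\label{classical}
\begin{cases}
u\in\cD(\Omega)\\
(dd^cu)^n=\mu\\
\lim_{z\to\zeta}u(z)=\varphi(\zeta)\qquad\forall\zeta\in\bd\Omega\setminus E,
\end{cases}
\end{equation}
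where $\cD(\Omega)$ is the domain of definition of the Monge--Ampère operator \cite{blocki}. It asserts that there is a unique pluri-quasibounded solution if $\mu$ is compliant and $\varphi$ is pluri-quasibounded, continuous outside the b-pluripolar set $E$, and has a minorant in Cegrell's class $\cE(\Omega)$. In the remarks that follow it, Nilsson conjectures that a minorant in $\cD(\Omega)$ is enough, and suggests that finite measures vanishing on pluripolar sets might be allowed.

We begin, in Section~2, by showing that the boundary condition in \eqref{classical} has to be modified. There are data on the unit sphere, smooth outside one point and satisfying all the hypotheses above, whose plurisubharmonic minorants all equal $-\infty$ on a dense subset of the ball. Thus the theorem, and with it the conjecture, fails as literally stated. In Section~3 we introduce a weaker condition. We write $\bv u=\varphi$ if there is a negative $\psi\in\psh(\Omega)$ such that
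\[
z_j\to\zeta\in\bd\Omega,\quad\inf_j\psi(z_j)>-\infty\quad\implies\quad u(z_j)\to\varphi(\zeta)\in\mathbb{R}.
\]
This is in the spirit of the fine boundary limits of classical potential theory \cite{doob}. It holds whenever $u$ has finite limits $\varphi$ outside a b-pluripolar set, and it is still strong enough for uniqueness.

Our main result, Theorem~\ref{main}, is proved in Section~4. Let $\mu$ be compliant, or finite and vanishing on pluripolar sets. Then
\begin{equation}\label{DP}
\begin{cases}
u\in\cD(\Omega)\\
(dd^cu)^n=\mu\\
\bv u=\varphi
\end{cases}
\end{equation}
has a pluri-quasibounded solution \textit{if and only if} $\varphi$ is pluri-quasibounded, is quasicontinuous (Definition~\ref{defbv}), and has a minorant in $\cD(\Omega)$. The solution is unique. Since continuity outside a b-pluripolar set implies quasicontinuity, this settles both of Nilsson's questions for the corrected boundary condition. In fact, we allow every measure for which the statement is true when $\varphi=0$. For the non-pluripolar Monge--Ampère operator, we characterize all pairs $(\mu,\varphi)$ with a pluri-quasibounded solution.

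In Section~5 we drop quasiboundedness. We prove a subsolution theorem for arbitrary measures, which may charge pluripolar sets. For compliant $\mu$ and $\varphi$ continuous outside $E$, we then show that \eqref{classical} is solvable if and only if $\varphi$ has a minorant in $\cD(\Omega)$ and, for each $\zeta\in\bd\Omega\setminus E$, a minorant that is bounded from below near $\zeta$. With upper limits in place of limits, the minorant in $\cD(\Omega)$ alone is necessary and sufficient. Section~6 shows that this minorant alone does not suffice for \eqref{DP}, and that the conjecture covers data with no minorant in $\cE(\Omega)$.

Besides \cite{nilsson}, the closest earlier results are those of \cite{nilsson25} for bounded data and of \cite{nilsson22} for data unbounded from above. Dieu--Long--Hieu \cite{dlh} and Dao--Nguyen \cite{dn} study solutions of the homogeneous equation that are bounded from below. In \cite{acch,blsz,ddlp}, the boundary condition is encoded by a given plurisubharmonic function on $\Omega$ rather than by a function on $\bd\Omega$. We borrow from \cite{nilsson} the device of perturbing by $\eps\psi$, and from \cite{acch} the treatment of measures on pluripolar sets. What lets us dispense with upper growth conditions is the local maximum property of pseudoconcave sets \cite{slodkowski}, which requires $n\geq2$.

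\section{A motivating example in the unit ball}
Let $\B$ be the unit ball in $\C^n$. Recall that on a hyperconvex domain, $\cE$ consists of the nonpositive elements of $\cD$ \cite{blocki}.

\begin{proposition}\label{counter}
Let $p\in\bd\B$. There is a pluri-quasibounded function $\varphi:\bd\B\to(-\infty,0]$, smooth outside $p$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item There exists $g\in\cE(\B)$ with $g^*\leq\varphi$ on $\bd\B$.
\item Every $u\in\psh(\B)$ with $u^*\leq\varphi$ on $\bd\B\setminus\{p\}$ equals $-\infty$ on a dense subset of $\B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(a_j)$ run through a countable dense subset of $\B$, visiting each of its points infinitely often, and let $L_j$ be the complex line through $p$ and $a_j$. Since $\bigcup L_j$ is pluripolar, there is $\Psi\in\psh(\C^n)$ with $\Psi=-\infty$ on every $L_j$ and $\Psi\leq-e$ on $\bar\B$. Put $g:=-\log(-\Psi)$ on $\bar\B$. Błocki \cite{blocki09} proved that $\chi\circ\Psi\in\cD$ whenever $\chi$ is negative, convex and increasing with $\int_{-\infty}(-\chi)^{n-2}(\chi')^2\,dt<\infty$. Hence $g\in\cE(\B)$.

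Choose a closed arc $\gamma_j\subset L_j\cap\bd\B$ in $\{0<|z-p|<1/j\}$. Let $\omega_j>0$ be its harmonic measure at $a_j$ in the disk $L_j\cap\B$, and let $A_j:=j/\omega_j$. As $g$ is upper semicontinuous and equals $-\infty$ on $\gamma_j$, there is a smooth $\chi_j:\bd\B\to[0,1]$ that equals $1$ on $\gamma_j$ and is supported in
\[
\{0<|z-p|<1/j\}\cap\{g<-2^jA_j\}.
\]
Define $\varphi:=-\sum_{j\geq1}A_j\chi_j$. The sum is locally finite outside $p$, and $\varphi\geq\sum2^{-j}g=g$. This gives (i). It also gives $|\varphi|\leq\log(-\Psi)$, so $\varphi$ is pluri-quasibounded.

Let $u$ be as in (ii). Each point of $\B$ lies on a complex line that avoids $p$, so $u\leq0$ by the maximum principle. The two-constants theorem in $L_j\cap\B$ now yields $u(a_j)\leq-A_j\omega_j=-j$. Hence $u=-\infty$ at every point of our dense set.
\end{proof}
\begin{remark}
For these data and $E=\{p\}$, problem \eqref{classical} has no solution, whatever the measure. This contradicts the existence statements in \cite[Theorems~3.7 and~5.1]{nilsson}. The proof there passes to a decreasing limit of bounded solutions, a step that need not preserve lower boundary limits. By Proposition~\ref{envelope}(a) below, it does not help to replace $E$ by a larger b-pluripolar set.
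\end{remark}

\section{Boundary values of plurisubharmonic functions}
A \textit{gauge} is a function $\psi\in\psh(\Omega)$ with $\psi\leq-1$. A sequence $z_j\in\Omega$ tending to a point of $\bd\Omega$ is \textit{admissible} for $\psi$ if $\psi(z_j)$ is bounded. The limits of such sequences fill out the union of the compact sets
\[
K_m:=\{\zeta\in\bd\Omega : \psi^*(\zeta)\geq-m\},
\]
whose complement in $\bd\Omega$ is b-pluripolar.

\begin{definition}\label{defbv}
Let $u\in\psh(\Omega)$ and $\varphi:\bd\Omega\to[-\infty,\infty]$.
\begin{enumerate}[label=(\roman*)]
\item $u$ is a \textit{minorant} of $\varphi$ if, for some gauge, $\limsup u(z_j)\leq\varphi(\zeta)$ for all admissible sequences $z_j\to\zeta$.
\item $u$ has \textit{boundary values} $\varphi$, written $\bv u=\varphi$, if, for some gauge, $\varphi(\zeta)$ is finite and $u(z_j)\to\varphi(\zeta)$ for all admissible sequences $z_j\to\zeta$.
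\item $\varphi$ is \textit{quasicontinuous} if, for some gauge, the restriction of $\varphi$ to each $K_m$ is real-valued and continuous.
\end{enumerate}
\end{definition}
These properties, as well as quasiboundedness, persist when another gauge is added to $\psi$. We may therefore use a single gauge for any finite number of conditions, and assume that $\psi^*=-\infty$ on a given b-pluripolar set. In particular, $u$ is a minorant if $u^*\leq\varphi$ outside a b-pluripolar set, and $\varphi$ is quasicontinuous if it is continuous outside such a set.

\begin{lemma}\label{necessary}
If $\bv u=\varphi$, then $\varphi$ is quasicontinuous. If moreover $u$ is pluri-quasibounded, then so is $\varphi$.
\end{lemma}
\begin{proof}
Let $\zeta_j\to\zeta$ in $K_m$. Choose $z_j$ with $|z_j-\zeta_j|<1/j$, $\psi(z_j)>-m-1$ and $|u(z_j)-\varphi(\zeta_j)|<1/j$. Then $(z_j)$ is admissible, so $\varphi(\zeta_j)\to\varphi(\zeta)$. For the second claim, when $\psi^*(\zeta)>-\infty$, pass to the limit in $|u|\leq-\eps\psi+M_\eps$ along a sequence $z_j\to\zeta$ with $\psi(z_j)\to\psi^*(\zeta)$.
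\end{proof}

We need three lemmas to control the envelope of all minorants. The first is a form of the local maximum property in \cite{slodkowski}, and we include its short proof.

\begin{lemma}\label{locmax}
Let $u,v\in\psh(\Omega)$ and $X:=\{u\geq t\}$. If $\limsup v(z_j)\leq c$ for every sequence in $X$ tending to a point of $\bd\Omega$, then $v\leq c$ on $X$.
\end{lemma}
\begin{proof}
Suppose that $v(b)>c'>c$ for some $b\in X$. The set $X\cap\{v\geq c'\}$ is compact, so it lies in an open set $D\Subset\Omega$, and $v<c'$ on the compact set $X\cap\bd D$. Regularizing $v$ from above and adding a small multiple of $|z|^2$, we get a smooth strictly plurisubharmonic function $g$ near $\bar D$ with $g(b)>c'$ and $g<c'$ on $X\cap\bd D$. Its maximum on $X\cap\bar D$ is attained at some $a\in X\cap D$. By Taylor's formula there are $\delta>0$ and a holomorphic polynomial $Q$ with $Q(a)=0$ such that, near $a$,
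\[
g(z)\geq g(a)+\operatorname{Re}Q(z)+\delta|z-a|^2 .
\]
Thus $u<t\leq u(a)$ at all points of $\{Q=0\}\setminus\{a\}$ close to $a$. Since $n\geq2$, the set $\{Q=0\}$ contains a nonconstant analytic disk centered at $a$. This contradicts the sub-mean value inequality for $u$.
\end{proof}

If $f$ is plurisubharmonic, then $\{f>c\}$ has Lebesgue density one at each of its points, by upper semicontinuity and the sub-mean value inequality. Consequently, for plurisubharmonic $u$ and $g$,
\begin{equation}\label{density}
u\leq t\text{ a.e. on }\{g>-m\}\quad\implies\quad u\leq t\text{ on }\{g>-m\}.
\end{equation}
The next lemma is a Phragmén--Lindelöf principle with no growth condition on $u$.

\begin{lemma}\label{PL}
Let $u$ be a minorant of $\varphi$, let $g\leq0$ be plurisubharmonic, and let $m>0$. Suppose that $\varphi<t$ on $\{\zeta\in\bd\Omega: g^*(\zeta)\geq-m\}$, except on a b-pluripolar set. Then $u\leq t$ on $\{g>-m\}$.
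\end{lemma}
\begin{proof}
Choose a gauge $\psi$ for $u$ with $\psi^*=-\infty$ on the exceptional set. Let $X:=\{u\geq t\}$ and $v:=g+\eps\psi$. Suppose that $z_j\in X$ tends to $\zeta\in\bd\Omega$ with $v(z_j)>-m$. Then $(z_j)$ is admissible, $\zeta$ is not exceptional, and $g^*(\zeta)\geq-m$. This gives $t\leq\limsup u(z_j)\leq\varphi(\zeta)<t$, which is absurd. By Lemma~\ref{locmax}, $v\leq-m$ on $X$. Letting $\eps\to0$, we find that $X\cap\{g>-m\}\subset\{\psi=-\infty\}$, and \eqref{density} applies.
\end{proof}

The third lemma is a classical minimum modulus estimate.

\begin{lemma}\label{circle}
There is a constant $C>0$ such that every subharmonic $g\leq0$ on the unit disk satisfies $g\geq Cg(0)$ on some circle $|\lambda|=s$ with $1/4\leq s\leq1/2$.
\end{lemma}
\begin{proof}
Write $g=h+\int G(\cdot,\xi)\,d\sigma(\xi)$, where $h\leq0$ is harmonic and $G\leq0$ is the Green function. For $|\lambda|=s\leq1/2$, we have $g(\lambda)\geq3h(0)+\int G(s,|\xi|)\,d\sigma(\xi)$. The mean of $G(s,\tau)$ over $s\in[1/4,1/2]$ is at least $C_1G(0,\tau)$ for an absolute constant $C_1$. For $\tau\geq3/4$ this is Harnack's inequality, and for $\tau\leq3/4$ the mean is bounded while $G(0,\tau)\leq\log(3/4)$. Averaging over $s$ proves the lemma.
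\end{proof}

For $\zeta\in\bd\Omega$, let $p_\zeta\in\psh(\Omega)\cap C(\bar\Omega)$ equal $-|z-\zeta|^2$ on $\bd\Omega$. By the maximum principle,
\[
p_\zeta\leq-|z-\zeta|^2\ \text{ on }\bar\Omega,\qquad p_\zeta(\zeta)=0.
\]

\begin{proposition}\label{envelope}
Let $\varphi$ be quasicontinuous, with at least one minorant. Then $\varphi$ has a largest minorant $P\varphi$. Furthermore:
\begin{enumerate}[label=(\alph*)]
\item If $\varphi$ is continuous outside a b-pluripolar set $E$, then $(P\varphi)^*\leq\varphi$ on $\bd\Omega\setminus E$.
\item If $\varphi$ is quasibounded from below, then $\bv P\varphi=\varphi$.
\item If $\varphi$ is pluri-quasibounded, then so is $P\varphi$.
\end{enumerate}
In (b) and (c), the existence of a minorant is automatic.
\end{proposition}
\begin{proof}
Fix a gauge $\psi$ for $\varphi$, and numbers $t_m$ with $\varphi<t_m$ on $K_m$. By Lemma~\ref{PL}, every minorant is at most $t_m$ on $\{\psi>-m\}$. Suppose that $B(a,r)\subset\Omega$, $\psi(a)>-\infty$ and $m>-C\psi(a)$. By Lemma~\ref{circle}, each complex line through $a$ contains a circle about $a$, of radius between $r/4$ and $r/2$, on which $\psi>-m$. Hence all minorants are at most $t_m$ on $B(a,r/4)$. Such balls cover $\Omega$, so the regularized supremum $P\varphi$ of all minorants is plurisubharmonic. It agrees with the supremum almost everywhere, so by \eqref{density} the conclusion of Lemma~\ref{PL} holds for $P\varphi$ as well.

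Let $z_j\to\zeta$ with $\psi(z_j)\geq1-m$, and let $t>\varphi(\zeta)$. Choose $r$ such that $\varphi<t$ on $K_m\cap B(\zeta,r)$, and put $g:=\psi+Ap_\zeta$ with $Ar^2>m$. Every boundary point at which $g^*\geq-m$ lies in $K_m\cap B(\zeta,r)$. Therefore $P\varphi\leq t$ on $\{g>-m\}$, and this set contains $z_j$ for large $j$. Thus $P\varphi$ is a minorant.

(a) Let $\zeta\in\bd\Omega\setminus E$ and $t>\varphi(\zeta)$, and choose $r$ such that $\varphi<t$ on $B(\zeta,r)\cap\bd\Omega\setminus E$. Taking $g=p_\zeta$ and $m=r^2/2$, we get $P\varphi\leq t$ near $\zeta$.

(b) We may assume that $\varphi\geq\eps\psi^*-M_\eps$ for all $\eps$, so that $\eps\psi-M_\eps$ is a minorant. Let $z_j\to\zeta$ with $\psi(z_j)\geq-m_0$, and fix $t<\varphi(\zeta)$ and $\eps>0$. Choose in turn $m\geq m_0$ with $t-\eps m\leq-M_\eps$, then $r$ with $\varphi>t$ on $K_m\cap B(\zeta,r)$, and then $A>0$ with $t-Ar^2\leq-M_\eps$. The function
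\[
u:=t+Ap_\zeta+2\eps\psi
\]
satisfies $u^*\leq t$ on $K_m\cap B(\zeta,r)$ and $u^*\leq\eps\psi^*-M_\eps$ on the rest of $\bd\Omega$. It is therefore a minorant, and $\liminf P\varphi(z_j)\geq t-2\eps m_0$. Now let $\eps\to0$ and $t\to\varphi(\zeta)$.

(c) We have just seen that $P\varphi\geq\eps\psi-M_\eps$. If $\varphi\leq-\eps\psi^*+M_\eps$, then $P\varphi+\eps\psi$ is a minorant of the constant $M_\eps$. Lemma~\ref{PL} with $g=0$ gives $P\varphi+\eps\psi\leq M_\eps$.
\end{proof}

\section{Quasibounded solutions}
For $u\in\psh(\Omega)$, the non-pluripolar Monge--Ampère measure $\MA(u)$ is the Borel measure that equals $(dd^c\max(u,-k))^n$ on $\{u>-k\}$ for each $k$, and has no mass on $\{u=-\infty\}$ \cite{bt87}. It vanishes on pluripolar sets. By plurifine locality, the following properties reduce to the bounded case, for which see \cite[Chapters~3 and~4]{gz}, in particular Theorem~4.26 there.
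\begin{enumerate}[label=(M\arabic*)]
\item $\MA(u+v)\geq\MA(u)+\MA(v)$.
\item $\MA(\max(u,v))\geq\one_{\{u\geq v\}}\MA(u)+\one_{\{u<v\}}\MA(v)$.
\item Let $w,u_j,u$ be plurisubharmonic with $u_j\geq w$. Suppose that $u_j\nearrow u$ a.e., or that $u\leq u_j\leq g_j$ for some plurisubharmonic $g_j\searrow u$. Then $(w+k)^+\MA(u_j)\to(w+k)^+\MA(u)$ weakly, for every $k$.
\end{enumerate}
Indeed, in (M3) the functions $\max(u_j,-k)$ converge locally in capacity. Note that by (M3), a lower bound $\MA(u_j)\geq\mu$ passes to monotone limits.

We also use the following facts about $\cD(\Omega)$.
\begin{enumerate}[label=(D\arabic*)]
\item $\cD$ is a convex cone defined by a local condition. It contains the locally bounded plurisubharmonic functions, and every plurisubharmonic majorant of one of its elements \cite{blocki,cegrell04}. The operator $(dd^c\cdot)^n$ is continuous under monotone convergence in $\cD$ \cite{cegrell04,cegrell12}, and $u\in\cD$ is maximal if $(dd^cu)^n=0$ \cite[Corollary~4.3]{czyz}.
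\item If $u\in\cD$, then $(dd^cu)^n=\MA(u)+S(u)$, where $S(u)$ is the restriction of $(dd^cu)^n$ to $\{u=-\infty\}$ \cite[Theorem~4.1]{khuehiep}. For $u,v\in\cD$, the inequality $u\leq v$ implies $S(v)\leq S(u)$, and $S(u+v)=S(u)$ on every open set where $S(v)=0$ \cite[Lemmas~4.1 and~4.4]{acch}.
\item If $B$ is a ball, $u\in\cE(B)$ and $0\leq\mu\leq(dd^cu)^n$, then there is $v\in\cE(B)$ with $u\leq v\leq0$ and $(dd^cv)^n=\mu$ \cite[Theorem~4.14]{acch}.
\end{enumerate}

Finally, we recall the usual balayage. Let $u\in\psh(\Omega)$ be locally bounded, let $B=B(a,r)\Subset\Omega$, and let $0\leq\sigma\leq(dd^cu)^n$ on $B$. Then there is $h\in\psh(\Omega)$ with
\begin{equation}\label{balayage}
h\geq u,\qquad h=u\text{ outside }B,\qquad(dd^ch)^n=\sigma\text{ on }B.
\end{equation}
To see this, take continuous $\phi_j\searrow u$ on $\bd B$ and compact sets $F_j\nearrow B$. For large $c$ and $A$, the function $\max(u-c,A(|z-a|^2-r^2))$ tends to zero at $\bd B$ and has Monge--Ampère measure at least $\one_{F_j}\sigma$. By Kołodziej's subsolution theorem \cite{kolodziej}, there is then a bounded $h_j\in\psh(B)$ with boundary limits $\phi_j$ and $(dd^ch_j)^n=\one_{F_j}\sigma$. The comparison principle gives $h_j\geq h_{j+1}\geq u$, and we glue $\lim h_j$ to $u$. For $\sigma=0$, the same construction applies to any $u\in\cD(\Omega)$.

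The next lemma says that a subsolution which is not a solution can be raised.

\begin{lemma}\label{lift}
Let $u\in\psh(\Omega)$ and let $\mu$ be a positive Borel measure.
\begin{enumerate}[label=(\alph*)]
\item If $\MA(u)\geq\mu$ and $\MA(u)\neq\mu$, there is a plurisubharmonic $f\neq u$, equal to $u$ outside a compact set, such that $\MA(f)\geq\mu$ and $u\leq f\leq u+C$ for some constant $C$.
\item If $u\in\cD(\Omega)$, $(dd^cu)^n\geq\mu$ and $(dd^cu)^n\neq\mu$, there is a plurisubharmonic $f\neq u$, equal to $u$ outside a compact set, such that $f\geq u$ and $(dd^cf)^n\geq\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are a number $k$, balls $B\Subset B'\Subset\Omega$ and a compact set $K\subset B\cap\{u>-k\}$ such that the finite measure $\nu:=\one_K\MA(u)-\one_K\mu$ is nonzero. For $m\geq k$, put $u_m:=\max(u,-m)$, and let $f_m$ be given by \eqref{balayage} for $u_m$ and $\sigma=(dd^cu_m)^n-\nu$. Using (M2) outside $B$, we have
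\begin{equation}\label{fm}
(dd^cf_m)^n\geq(dd^cu_m)^n-\nu\geq\one_{\{u>-m\}}\mu\qquad\text{on }\Omega.
\end{equation}
Since $(dd^cu_k)^n\geq\nu$, it follows that $(dd^c(f_m+u_k))^n\geq(dd^cu_m)^n$. With $c:=\sup_{B'}u_k$, the comparison principle on $B'$ gives $f_m+u_k-c\leq u_m$. Hence $u_m\leq f_m\leq u_m+C$, where $C=c+k$ does not depend on $m$.

Let $g_m:=(\sup_{l\geq m}f_l)^*$ and $f:=\lim g_m$. Then $u\leq f\leq u+C$, and $f=u$ outside $\bar B$. By \eqref{fm}, (M2) and (M3), we have $\MA(g_m)\geq\one_{\{u>-m\}}\mu$, and then $\MA(f)\geq\mu$. If $f=u$, then $u\leq f_m\leq g_m\searrow u$, so (M3) gives
\[
(u+k)^+\MA(f_m)\to(u+k)^+\MA(u).
\]
On $B$, however, the left-hand side equals $(u+k)^+\MA(u)-(u+k)^+\nu$ for all $m$, and $(u+k)^+\nu\neq0$. Therefore $f\neq u$.

(b) Let $\mu_r$ and $\mu_s$ be the restrictions of $\mu$ to $\{u>-\infty\}$ and $\{u=-\infty\}$, so that $\mu_r\leq\MA(u)$ and $\mu_s\leq S(u)$. If $\MA(u)\neq\mu_r$, apply (a) to $\mu_r$. The resulting function has $S(f)=S(u)$ by (D2), and we are done.

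Otherwise, there are balls $B\Subset B'\Subset\Omega$ with $S(u)\neq\mu_s$ on $B$, and we may assume that $u<0$ on $B'$. By (D3), there is $v$ with $u\leq v\leq0$ and $(dd^cv)^n=\mu$ on $B'$. Thus $\MA(v)=\mu_r$ and $S(v)=\mu_s$. Let $h$ be given by \eqref{balayage} for $u$ and $\sigma=0$, and note that $h\leq0$ on $B'$. The function $f:=\max(u,v+h)$ equals $u$ on $B'\setminus B$, and we extend it by $u$ to $\Omega$. On $B'$ we have $\MA(f)\geq\mu_r$ by (M1) and (M2), and $S(f)\geq\mu_s$ because $f\leq v$. Hence $(dd^cf)^n\geq\mu$. If $f=u$, then $u\geq v+h$, and so $S(u)\leq S(v+h)=\mu_s$ on $B$. This contradicts the choice of $B$.
\end{proof}

By a \textit{subsolution} for $(\mu,\varphi)$ we mean a minorant $w$ of $\varphi$ with $\MA(w)\geq\mu$.

\begin{proposition}\label{perron}
Let $\varphi$ be quasicontinuous and let $\mu$ be a positive Borel measure.
\begin{enumerate}[label=(\alph*)]
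\item If there is a subsolution, then there is a largest one, $U$, and $\MA(U)=\mu$.
\item Consider the minorants $w\in\cD(\Omega)$ of $\varphi$ with $(dd^cw)^n\geq\mu$. Each of them lies below a maximal element $u$ of this family, for the pointwise order, and $(dd^cu)^n=\mu$. If $\mu$ vanishes on pluripolar sets, then $u=U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal S$ be either of the two families, and fix $w\in\mathcal S$. All elements of $\mathcal S$ lie below the minorant $P\varphi$. By (M3) or (D1), $\mathcal S$ is therefore closed under regularized increasing limits. Take a continuous $\eta>0$ for which $\eta w$ and $\eta P\varphi$ are integrable on $\Omega$. Starting from $f_1=w$, choose $f_{j+1}\geq f_j$ in $\mathcal S$ with
\[
\int\eta f_{j+1}\geq\sup\Big\{\int\eta f : f\in\mathcal S,\ f\geq f_j\Big\}-\frac1j .
\]
Then $u:=(\lim f_j)^*\in\mathcal S$. Any $f\in\mathcal S$ with $f\geq u$ has $\int\eta f\leq\int\eta u$, and so equals $u$. Thus $u$ is a maximal element, and by Lemma~\ref{lift} it solves the respective equation.

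In case (a), $\mathcal S$ is closed under maxima by (M2), so a maximal element is the largest one. In case (b), if $\mu$ vanishes on pluripolar sets, then $u$ is a subsolution. Hence $U\geq u$, so $U$ belongs to $\cD(\Omega)$ and to $\mathcal S$, and $U=u$.
\end{proof}

Uniqueness reduces to the comparison principle for bounded functions.

\begin{lemma}\label{comparison}
Let $u\in\psh(\Omega)$ be pluri-quasibounded with $\bv u=\varphi$, and let $v$ be a minorant of $\varphi$ with $\MA(v)\geq\MA(u)$. Then $v\leq u$.
\end{lemma}
\begin{proof}
By Lemma~\ref{necessary} and Proposition~\ref{envelope}(c), $P\varphi$ is pluri-quasibounded. Choose one gauge $\psi$ for all the properties of $u$, $v$ and $P\varphi$, and arrange that $\psi-|z|^2$ is plurisubharmonic. Given $\eps>0$, there is $M>0$ with
\[
u\geq\eps\psi-M,\qquad v\leq P\varphi\leq-\eps\psi+M.
\]
Put $v':=v+3\eps\psi$ and $W:=\{u<v'\}$. On $W$ we have $\eps\psi-M<2\eps\psi+M$, so $\eps\psi>-2M$ and $u>-3M$. A sequence in $W$ tending to $\zeta\in\bd\Omega$ would be admissible, and would give $\varphi(\zeta)\leq\varphi(\zeta)-3\eps$ with $\varphi(\zeta)$ finite. Hence $W\Subset\Omega$.

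For $k>3M$ we have $W=\{\max(u,-k)<\max(v',-k)\}$. The Bedford--Taylor comparison principle \cite{bt82} and (M1) now give
\[
\int_W\MA(v)+(3\eps)^n\int_W(dd^c|z|^2)^n\leq\int_W\MA(v')\leq\int_W\MA(u)<\infty.
\]
As $\MA(v)\geq\MA(u)$, the set $W$ has Lebesgue measure zero. Letting $\eps\to0$, we get $v\leq u$ almost everywhere, hence everywhere.
\end{proof}

\begin{definition}
A positive Borel measure $\mu$ is \textit{quasi-compliant} if $\mu\leq\MA(\rho)$ for some pluri-quasibounded $\rho\in\psh(\Omega)$ with $\bv\rho=0$.
\end{definition}
Recall that Cegrell's class $\cN(\Omega)$ consists of those $\rho\in\cE(\Omega)$ whose least maximal plurisubharmonic majorant is zero \cite{cegrell08}. Consider the condition
\begin{equation}\label{N}
\mu\text{ vanishes on pluripolar sets, and }\mu\leq(dd^c\rho)^n\text{ for some }\rho\in\cN(\Omega).
\end{equation}
It holds for compliant measures, and by \cite[Lemma~5.14]{cegrell04} for all finite measures that vanish on pluripolar sets.

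\begin{lemma}\label{cegrell}
Every measure satisfying \eqref{N} is quasi-compliant.
\end{lemma}
\begin{proof}
We use a summation argument as in \cite[Lemma~2.2]{nilsson}. If $h_j\leq0$ are plurisubharmonic and increase to $0$ a.e., then for a sparse enough subsequence $\psi:=\sum_kh_{j_k}-1$ is a gauge, and $\psi\leq kh_{j_k}$ for all $k$.

By the construction of the least maximal majorant \cite{cegrell08}, there is such a sequence in which each $h_j$ equals $\rho$ outside a compact set. We obtain a gauge with $\psi/k\leq\rho\leq0$ near $\bd\Omega$ for every $k$. Hence $\bv\rho=0$.

For $j\geq0$, let $V_j$ be the largest subsolution for $(\mu_j,0)$, where $\mu_j:=\one_{\{\rho\leq-j\}}\mu$. Then $\rho\leq V_0\leq V_1\leq\dots\leq0$, so $\bv V_0=0$. By Proposition~\ref{perron}, $(dd^cV_j)^n=\mu_j$, and these measures decrease to zero. By (D1), $(\lim V_j)^*$ is a maximal plurisubharmonic majorant of $\rho$, so it vanishes. This gives a gauge with $\psi'\leq kV_{j_k}$ for all $k$. Since $V_j+\max(\rho,-j)$ is a subsolution for $(\mu,0)$, we conclude that
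\[
0\geq V_0\geq V_{j_k}-j_k\geq\psi'/k-j_k.
\]
Thus $V_0$ is pluri-quasibounded, and $\MA(V_0)=\mu$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\mu$ be a positive Borel measure on $\Omega$ and let $\varphi:\bd\Omega\to[-\infty,\infty]$.
\begin{enumerate}[label=(\roman*)]
\item The Dirichlet problem
\[
\begin{cases}
u\in\psh(\Omega)\\
\MA(u)=\mu\\
\bv u=\varphi
\end{cases}
\]
has a pluri-quasibounded solution if and only if $\mu$ is quasi-compliant and $\varphi$ is quasicontinuous and pluri-quasibounded. This solution is unique, and it is the largest subsolution $U$.
\item The solution in (i) lies in $\cD(\Omega)$ if and only if some subsolution does, and then $(dd^cU)^n=\mu$.
\item Suppose that $\mu$ satisfies \eqref{N}. Then \eqref{DP} has a pluri-quasibounded solution if and only if $\varphi$ is quasicontinuous and pluri-quasibounded and has a minorant in $\cD(\Omega)$. This solution is unique.
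\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $u$ be a pluri-quasibounded solution. By Lemma~\ref{necessary}, $\varphi$ is quasicontinuous and pluri-quasibounded, and hence so is $-\varphi$. By Proposition~\ref{envelope}, the function $\rho:=u+P(-\varphi)$ is pluri-quasibounded with $\bv\rho=0$. Since $\MA(\rho)\geq\mu$ by (M1), $\mu$ is quasi-compliant.

Conversely, suppose that the conditions hold, and let $\rho$ be as in the definition of quasi-compliance. Then $P\varphi+\rho$ is a subsolution. By Proposition~\ref{perron}, the largest subsolution satisfies $\MA(U)=\mu$ and
\[
P\varphi+\rho\leq U\leq P\varphi.
\]
Both bounds are pluri-quasibounded with boundary values $\varphi$, so the same is true of $U$. Any pluri-quasibounded solution lies below $U$ because it is a subsolution, and above $U$ by Lemma~\ref{comparison}.

(ii) If a subsolution lies in $\cD(\Omega)$, then Proposition~\ref{perron}(b) shows that $U\in\cD(\Omega)$ and $(dd^cU)^n=\mu$. The converse is trivial.

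(iii) A solution of \eqref{DP} is a minorant in $\cD(\Omega)$, and it solves the problem in (i) since $\mu$ vanishes on pluripolar sets. This gives necessity and uniqueness. For sufficiency, note that (i) applies by Lemma~\ref{cegrell}. If $w\in\cD(\Omega)$ is a minorant and $\rho$ is as in \eqref{N}, then $w+\rho$ is a subsolution in $\cD(\Omega)$, and (ii) finishes the proof.
\end{proof}
\begin{remark}
Condition \eqref{N} cannot be weakened. If $u\in\cD(\Omega)$ is pluri-quasibounded and has boundary values, then (i) and (ii) applied to $\MA(u)$ show that $(dd^cu)^n$ vanishes on pluripolar sets. If $\bv u=0$, then $u\leq0$ by Lemma~\ref{PL}, and the proof of Lemma~\ref{comparison} with $v=0$ gives $u\geq3\eps\psi$ outside a compact set. Every maximal majorant of $u$ is then at least $3\eps\psi$ for all $\eps$, so $u\in\cN(\Omega)$. Thus \eqref{N} is necessary already for $\varphi=0$.
\end{remark}
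\begin{remark}
Part (i) covers data without a minorant in $\cD(\Omega)$, such as $-(-\log|z_1|)^\alpha$ with $1/2\leq\alpha<1$ on the sphere in $\C^2$. For these, only the homogeneous equation was considered in \cite{nilsson}.
\end{remark}

\section{Pointwise limits and data of arbitrary growth}
Proposition~\ref{perron} does not use quasiboundedness, and it leads to a general subsolution theorem. No uniqueness is claimed here (see Example~\ref{nonunique}).

\begin{theorem}\label{subsolution}
Let $\mu$ be any positive Radon measure and let $\varphi$ be quasicontinuous. Suppose that $\varphi$ has a minorant $w\in\cD(\Omega)$ with $(dd^cw)^n\geq\mu$. Then it has a minorant $u\geq w$ in $\cD(\Omega)$ with $(dd^cu)^n=\mu$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\varphi$ is continuous outside a b-pluripolar set $E$, then $u^*=\varphi$ on $\bd\Omega\setminus E$.
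\item If $w$ has boundary values, not necessarily equal to $\varphi$, then $\bv u=\varphi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Note first that adding a locally bounded plurisubharmonic function preserves the inequality $(dd^cw)^n\geq\mu$, by (M1) and (D2).

Suppose that $\bv w=\varphi_0$. After modification on a b-pluripolar set, $\varphi-\varphi_0$ is nonnegative and quasicontinuous. By Proposition~\ref{envelope}(b), $P(\varphi-\varphi_0)\geq0$ has boundary values $\varphi-\varphi_0$. Adding this function to $w$, we may assume in case (b) that $\bv w=\varphi$. Now let $u\geq w$ be the maximal element from Proposition~\ref{perron}(b). Since $u$ is a minorant, (b) follows.

In case (a), $u^*\leq\varphi$ on $\bd\Omega\setminus E$ by Proposition~\ref{envelope}(a). Suppose that the inequality is strict at $\zeta\in\bd\Omega\setminus E$. Then $u^*+\delta\leq\varphi$ on $B(\zeta,r)\cap\bd\Omega\setminus E$ for some $\delta,r>0$. The function $h:=\max(0,\delta+\delta r^{-2}p_\zeta)$ is at most $\delta$, vanishes outside $B(\zeta,r)$, and is positive near $\zeta$. Hence $u+h$ is a minorant with $(dd^c(u+h))^n\geq\mu$, contradicting the choice of $u$.
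\end{proof}

We can now say exactly when the original problem is solvable.

\begin{theorem}\label{pointwise}
Let $\mu$ be compliant, and let $\varphi$ be continuous outside a b-pluripolar set $E$.
\begin{enumerate}[label=(\roman*)]
\item There exists $u\in\cD(\Omega)$ with $(dd^cu)^n=\mu$ and $u^*=\varphi$ on $\bd\Omega\setminus E$ if and only if $\varphi$ has a minorant in $\cD(\Omega)$.
\item Problem \eqref{classical} has a solution if and only if $\varphi$ has a minorant in $\cD(\Omega)$ and, for each $\zeta\in\bd\Omega\setminus E$, a minorant that is bounded from below near $\zeta$.
\end{enumerate}
In both cases, the largest subsolution $U$ is a solution. If \eqref{classical} is solvable and $\varphi$ is pluri-quasibounded, then $U$ is its only pluri-quasibounded solution.
\end{theorem}
\begin{proof}
The conditions are necessary, since a solution is itself a minorant with the required properties. Suppose that $\varphi$ has a minorant in $\cD(\Omega)$, and let $\rho$ be the bounded solution of $(dd^c\rho)^n=\mu$ with boundary limits zero. Then $P\varphi+\rho$ is a subsolution in $\cD(\Omega)$, and
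\[
P\varphi+\rho\leq U\leq P\varphi.
\]
Theorem~\ref{subsolution}(a), applied with $w=U$, proves (i).

Now let $\zeta\in\bd\Omega\setminus E$ and $t<\varphi(\zeta)$. Suppose that $w$ is a minorant with $w\geq-C$ on $\Omega\cap B(\zeta,2r)$. Shrinking $r$, we may assume that $\varphi>t$ on $B(\zeta,2r)\cap\bd\Omega\setminus E$. Choose $A>0$ with $t-Ar^2<-C$. The function
\[
\begin{cases}
\max(w,t+Ap_\zeta)&\text{on }\Omega\cap B(\zeta,2r)\\
w&\text{on }\Omega\setminus B(\zeta,r)
\end{cases}
\]
is well defined and is a minorant of $\varphi$. Hence $\liminf_{z\to\zeta}P\varphi(z)\geq t$, and the same holds for $U$. Together with (i), this proves (ii). The last assertion follows from Theorem~\ref{main}.
\end{proof}
In particular, the conclusion of \cite[Theorem~3.7]{nilsson} is valid for data bounded from below. For such data, existence requires no restriction on the growth.

\section{Sharpness of the hypotheses}
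We first check that the conjecture concerns a strictly larger class of data.

\begin{example}
Let $n=2$ and $N_k:=2^{2^k}$, and put
\[
h(z):=\sum_{k\geq1}(\log N_k)^{3/4}\operatorname{Re}z_2^{N_k}.
\]
This function is pluriharmonic on $\B$, and continuous on $\bar\B$ outside the circle $E:=\bd\B\cap\{z_1=0\}$. Let $\varphi:=h$ on $\bd\B\setminus E$ and $\varphi:=+\infty$ on $E$. Then $h\in\cD(\B)$ is a minorant. For $0<|z_1|\leq1/2$, choose $k$ with $N_k\leq|z_1|^{-2}<N_{k+1}=N_k^2$. Since $|z_2|^{N_j}\leq\exp(-\sqrt{N_j}/2)$ for $j\geq k+2$, we get $|h|\leq C(-\log|z_1|)^{3/4}$. Thus $\varphi$ is pluri-quasibounded, and both Theorem~\ref{main}(iii) and Theorem~\ref{pointwise}(ii) apply.

Let $v\leq0$ be any minorant. By Proposition~\ref{envelope}(a), $v^*\leq\min(h,0)$ on $\bd\B\setminus E$. On the boundary circle where $z_1$ is fixed, $h$ has mean zero, and its $N_k$-th Fourier coefficient is at least $\frac14(\log N_k)^{3/4}$. The mean of $\min(h,0)$ is therefore at most $-\frac18(\log N_k)^{3/4}$. By Poisson's formula, $v\leq-c(-\log|z_1|)^{3/4}$ near the origin, for some $c>0$. This majorant is not in $W^{1,2}_{loc}$, and $\cD=\psh\cap W^{1,2}_{loc}$ in $\C^2$ \cite{blocki04}. By (D1), $\varphi$ has no minorant in $\cE(\B)$.
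\end{example}

Next, neither half of quasiboundedness can be dropped from the uniqueness statement.

\begin{example}\label{nonunique}
Write $z=(z_1,z')\in\B$, and put
\[
s:=\frac{1-|z_1|^2}{|1-z_1|^2},\qquad q:=\frac{|z'|^2}{|1-z_1|^2}.
\]
The function $s$ is pluriharmonic, $q$ is plurisubharmonic with $(dd^cq)^n=0$, and $s=q$ on $\bd\B\setminus\{(1,0)\}$. Thus $s$ and $q$ are distinct nonnegative solutions with the same data. Likewise, $0$ and the pluricomplex Poisson kernel $q-s$ \cite{bpt} are distinct nonpositive solutions with zero data.
\end{example}

In view of Theorem~\ref{pointwise}(i), one might hope that a minorant in $\cD(\Omega)$ suffices for \eqref{DP} without any quasiboundedness. This is false, and so the hypotheses in Proposition~\ref{envelope}(b) and Theorem~\ref{subsolution}(b) cannot be omitted.

\begin{proposition}
On the unit sphere in $\C^2$, there is a function $\varphi\leq0$, continuous outside one point and with a minorant in $\psh(\B)\cap C(\B)$, such that no plurisubharmonic function has boundary values $\varphi$.
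\end{proposition}
\begin{proof}
For $0<s<1$, let $T_s:=\{|z_1|^2=s,\ |z_2|^2=1-s\}$ and
\[
\lambda_s:=s\log\frac{|z_1|^2}{s}+(1-s)\log\frac{|z_2|^2}{1-s}.
\]
Then $\lambda_s\leq0$ on $\bar\B$, with equality exactly on $T_s$. Put $T:=T_{1/2}$, $p:=(2^{-1/2},2^{-1/2})$ and $s_j:=\frac12+\frac1{j+2}$ for $j\geq1$. Let $T_j'\subset\B$ be the torus whose radii are the geometric means of those of $T$ and $T_{s_j}$. Choose pairwise disjoint neighborhoods $O_j$ of $T_{s_j}$ in $\bar\B$, within distance $1/j$ of $T_{s_j}$, that meet neither $T$ nor any $T_i'$.

Fix $j$, write $s=s_j$, and take $\eta>0$ with $\lambda_s<-3\eta$ on $\bar\B\setminus O_j$. For coprime positive integers $a$ and $b$, put
\[
\eps_j:=\frac{2}{\eta(a+b)},\qquad F_j:=e^{1/\eps_j}\Big(\frac{z_1}{\sqrt s}\Big)^a\Big(\frac{z_2}{\sqrt{1-s}}\Big)^b .
\]
As $a+b\to\infty$ and $a/(a+b)\to s$, we have $|F_j|^{\eps_j}\to\exp(1+\lambda_s/\eta)$ uniformly on $\bar\B$. We may thus fix $a,b$ so that $\eps_j\leq2^{-j}$ and $\eps_j\log|F_j|$ is at most $2$ on $\bar\B$ and at most $-1$ outside $O_j$. It equals $1$ on $T_{s_j}$. The function $\ell_j:=\eps_j\log|F_j-1|$ then satisfies
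\begin{equation}\label{ell}
\ell_j\leq2+\eps_j\ \text{ on }\bar\B,\qquad|\ell_j|\leq\eps_j\ \text{ on }\bar\B\setminus O_j.
\end{equation}
There is a point $q_j=(\alpha,\beta)\in\bd\B$ with $\alpha,\beta>0$ and $F_j(q_j)=1$. It lies in $O_j$, so $q_j\to p$. Let $\chi_j:\bd\B\to[0,1]$ be continuous, equal to $1$ near $q_j$, and supported in $O_j\cap B(q_j,1/j)$. Put
\[
\phi_{j,m}:=\chi_j\min\big(0,\max(\ell_j,-m)\big).
\]

We claim that for some $m=m_j\geq1$, the mean of $P\phi_{j,m}$ over $T_j'$ is at most $-1/5$. Let $v$ be the decreasing limit of $P\phi_{j,m}$ as $m\to\infty$. Then $\ell_j-3\leq v\leq0$, and by Proposition~\ref{envelope}(a), $v^*\leq\ell_j$ on $\bd\B$ near $q_j$. The map $\Phi(\sigma,\xi):=(\alpha e^\sigma\xi^b,\beta\xi^{-a})$ is locally biholomorphic on $\C\times\C^*$, and $F_j\circ\Phi=e^{a\sigma}$. For small $\sigma$, the set $\{\xi:\Phi(\sigma,\xi)\in\B\}$ is an annulus whose radii depend continuously on $\sigma$. Since $a$ and $b$ are coprime, the annulus for $\sigma=0$ parametrizes the whole curve $Z:=\B\cap\{F_j=1\}$, which is therefore connected. Fix a small disk in this annulus, so close to $\xi=1$ that a short boundary arc about $1$ has harmonic measure greater than $2/3$ on it. For small $\sigma$, the corresponding arc still has harmonic measure greater than $1/2$ on this disk. As $\ell_j\circ\Phi$ is negative and independent of $\xi$, the two-constants theorem gives $v\leq\ell_j/2$ on an open set that meets $Z$.

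The Lelong number of $v$ is thus at least $\eps_j/2$ on a nonempty open part of $Z$. By Siu's theorem \cite{siu}, the same holds on all of $Z$, and $v-\ell_j/2$ extends to a plurisubharmonic function on $\B$. Its mean $c$ over the tori centered at the origin is a convex function of the logarithms of the radii. The mean of $\ell_j$ is $\eps_j\log^+|F_j|$, so $c\leq-\frac12\eps_j\log^+|F_j|$. This bound is nonpositive and tends to $-1/2$ at $T_{s_j}$. By convexity along the segment from $T_{s_j}$ to $T$, we get $c\leq-1/4$ at its midpoint $T_j'$. There $c$ equals the mean of $v$, and the claim follows by monotone convergence.

Now define
\[
\varphi:=\sum_j\phi_{j,m_j},\qquad w:=\sum_j\max(\ell_j,-m_j)-3.
\]
Then $\varphi$ is continuous outside $p$ and vanishes on $T$. By \eqref{ell}, $w$ is plurisubharmonic on $\B$ and continuous on $\bar\B\setminus T$. Moreover $w\leq0$, and $w\leq\max(\ell_j,-m_j)$ on $O_j$, so $w^*\leq\varphi$ on $\bd\B$. Also, $w\geq-4$ on every $T_j'$. Since $w\leq P\varphi\leq P\phi_{j,m_j}$, the function $P\varphi$ takes values in $[-4,0]$ on $T_j'$, and its mean there is at most $-1/5$.

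If some function had boundary values $\varphi$, then so would $P\varphi$, with some gauge $\psi$. Means of $\psi$ over tori increase with the radii, so its means over the $T_j'$ are bounded. Hence $\{\psi<-k\}$ has normalized measure at most $C/k$ in each $T_j'$. On $T_j'\cap\{\psi\geq-k\}$, the function $P\varphi$ tends uniformly to $0$ as $j\to\infty$, because $T_j'\to T$. The means of $P\varphi$ over $T_j'$ therefore tend to $0$, a contradiction.
\end{proof}

\end{document}
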